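\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cbar}{\overline{\mathbb{C}}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\length}{\operatorname{length}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Homogeneous Denjoy domains and the minimum principle]
{Homogeneous Denjoy domains, $\mathrm{BMOA}$ and the minimum principle}
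\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsuzaki and Tao showed that Carleson-homogeneity of a Denjoy domain is equivalent to each of four conditions on its universal covering $F$, among them $\log F'\in\BMOA(\D)$ and the Hayman--Wu property. We give a short proof of all these equivalences from textbook function theory, without using the theorems of Fern\'andez and of Huo and Zinsmeister. The area theorem bounds the Schwarzian derivative of $F$ from below on $F^{-1}(\R)$, and the minimum principle turns this into a lower bound for the Lebesgue measure of the boundary. The proof also gives an explicit homogeneity constant in terms of the $\BMOA$ seminorm of $\log F'$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Denjoy domains are the domains obtained by removing a closed part of $\Rbar=\R\cup\{\infty\}$ from the Riemann sphere. We consider $\Omega=\Cbar\setminus E$, where $E$ is closed and
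\begin{equation}\label{eq:E}
\Rbar\setminus(-1,1)\subset E\subsetneq\Rbar .
\end{equation}
By a \emph{covering} we mean a holomorphic universal covering map $F\colon\D\to\Omega$. If $F$ is one covering, the others are the maps $F\circ T$ with $T\in\Aut(\D)$. We write $S_F=(F''/F')'-\frac12(F''/F')^2$ for the Schwarzian derivative, $dA$ for area measure, and
\[
\delta(w)=\dist(w,E)\qquad(w\in\C).
\]

Following Carleson \cite{Ca}, one calls $E$ and $\Omega$ \emph{Carleson-homogeneous}, with constant $c>0$, when the Lebesgue measure of $E$ satisfies
\[
|E\cap(x-r,x+r)|\ge cr\qquad(x\in E\cap\R,\ r>0).
\]
The \emph{Hayman--Wu property} of $\Omega$, named after \cite{HW}, means that $\length(F^{-1}(L))$ has a finite bound independent of the covering $F$ and of the straight line $L$. Here length is one-dimensional Hausdorff measure.

Fern\'andez \cite{Fe} showed that these two properties are equivalent for the complement of a compact subset of $\R$; see also \cite{FH}. Huo and Zinsmeister \cite{HZ} deduced from homogeneity that $\log F'\in\BMOA(\D)$, and they conjectured that the implication can be reversed. Matsuzaki and Tao settled the conjecture and arrived at the following theorem.

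\begin{theorem}[{\cite[Theorem~1.1]{MT}}]\label{thm:main}
For $E$ as in \eqref{eq:E} and any covering $F$ of $\Omega$, these five statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega$ is Carleson-homogeneous;
\item $\log F'\in\BMOA(\D)$;
\item the arclength measure of $F^{-1}(\R)$ is a Carleson measure on $\D$;
\item the Hayman--Wu property holds for $\Omega$;
\item $(1-|z|^2)^3|S_F(z)|^2\,dA$ is a Carleson measure on $\D$.
\end{enumerate}
\end{theorem}

In \cite{MT}, a curvature and separation estimate gives (ii)$\Rightarrow$(iii), and a reduction due to Fern\'andez gives (iii)$\Rightarrow$(iv). Three substantial results supply the rest. Fern\'andez's theorem is quoted for (iv)$\Rightarrow$(i), after a M\"obius change of normalization. The theorem of Huo and Zinsmeister, which itself rests on Fern\'andez's theorem and on chord-arc fundamental domains, is quoted for (i)$\Rightarrow$(ii). Finally, (v)$\Rightarrow$(ii) is the difficult half of the Schwarzian characterization of $\BMOA$ \cite{AZ,GNR}, which is reproved in \cite{MT} by a normal family argument.

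The purpose of this note is to prove Theorem~\ref{thm:main} without any of these three results and without the curvature estimate. We run through the conditions in a different order,
\[
\textup{(i)}\Rightarrow\textup{(iii)}\Rightarrow\textup{(ii)}\Rightarrow\textup{(v)}\Rightarrow\textup{(i)},
\qquad \textup{(iii)}\Leftrightarrow\textup{(iv)}.
\]
The first implication is Jensen's formula for one explicit function. The second comes from counting how often a radius crosses $F^{-1}(\R)$. The third is the standard easy half of the Schwarzian characterization, and for (iii)$\Rightarrow$(iv) we keep Fern\'andez's reduction. The main point is (v)$\Rightarrow$(i), which follows from two elementary theorems. The first holds for every set $E$ as in \eqref{eq:E}.

\begin{theorem}\label{thm:schwarzian}
If $F$ is a covering and $x=F(z)$ is real, then
\[
\frac{|S_F(z)|}{|F'(z)|^2}\ge\frac1{48\,\delta(x)^2}.
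\]
\end{theorem}

We prove this by comparing $F$ with a Joukowski map, an approach proposed in the closing remark of \cite{HZ}. Under condition (v), Theorem~\ref{thm:schwarzian} shows that a Green potential built from $|S_F|^2$ satisfies the hypothesis of the next theorem.

\begin{theorem}\label{thm:criterion}
Let $p\colon\Omega\to[0,b]$ be continuous and superharmonic, where $b<\infty$. Suppose that for each $w\in\Omega$ with $|\Im w|\le\delta(w)/4$ there is a point $w'$ such that
\begin{equation}\label{eq:drop}
|w'-w|\le\delta(w)/2\qquad\text{and}\qquad p(w')\le p(w)-1.
\end{equation}
Then $E$ is Carleson-homogeneous with constant $e^{-8b}/1250$.
\end{theorem}

The proof examines an auxiliary function at a point where it is smallest, in the manner of Ahlfors's proof of the Schwarz lemma \cite{Ah}. Since every step is quantitative, we obtain a bound which, as noted in \cite{MT}, the argument there does not provide. The seminorm $\|\cdot\|_*$ is defined in Section~\ref{subsec:bmoa}.

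\begin{corollary}\label{cor:constant}
If $\log F'\in\BMOA(\D)$, then $E$ is Carleson-homogeneous with constant $\exp\bigl(-C(1+\|\log F'\|_*)^4\bigr)$.
\end{corollary}

Section~\ref{sec:prelim} fixes the notation and the classical tools. The length estimates are in Section~\ref{sec:length}, and the $\BMOA$ estimate is in Section~\ref{sec:bmoa}. Section~\ref{sec:schwarzian} proves Theorems~\ref{thm:schwarzian} and~\ref{thm:criterion} and closes the cycle. The letter $C$ stands for positive absolute constants, not always the same.

\section{Preliminaries}\label{sec:prelim}

\subsection{BMOA and Carleson measures}\label{subsec:bmoa}

Let $m$ be normalized arclength on $\T=\partial\D$, and let $D(w,r)$ denote a Euclidean disk. An analytic function $\varphi$ lies in $\BMOA(\D)$ exactly when its Garsia seminorm
\[
\|\varphi\|_*=\sup_{T\in\Aut(\D)}\|\varphi\circ T-\varphi(T(0))\|_{H^2}
\]
is finite. Looking at the first Taylor coefficient gives $(1-|z|^2)|\varphi'(z)|\le\|\varphi\|_*$. We use the John--Nirenberg theorem in the form
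\begin{equation}\label{eq:JN}
\|\varphi\|_*\le C\sup_{T\in\Aut(\D)}\int_\T\sup_{0<r<1}\bigl|\Im\varphi(T(r\zeta))-\Im\varphi(T(0))\bigr|\,dm(\zeta).
\end{equation}
Indeed, if the right side is finite, then $\Im\varphi$ is the Poisson integral of its boundary values. Their mean oscillations with respect to the Poisson kernels are bounded in $L^1$, and hence in $L^2$ \cite[Chapter~VI, Sections~1 and~2]{Ga}. Moreover, $\|\psi\|_{H^2}=\sqrt2\,\|\Im\psi\|_{L^2(m)}$ for analytic $\psi$ with $\psi(0)=0$.

For $f$ analytic and locally univalent in $\D$, let $\varphi_f=\log(f'/f'(0))$, with $\varphi_f(0)=0$. If $g\colon\D\to\D$ is also locally univalent, then
\begin{equation}\label{eq:chain}
\varphi_{f\circ g}=\varphi_f\circ g-\varphi_f(g(0))+\varphi_g,\qquad
S_{f\circ g}=(S_f\circ g)(g')^2+S_g .
\end{equation}
A M\"obius map $M$ with no pole in $\D$ has $S_M=0$ and $\varphi_M(z)=-2\log(1-\alpha z)$ with $|\alpha|\le1$. Thus
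\begin{equation}\label{eq:mobius}
|\Im\varphi_M|\le\pi,\qquad\|\varphi_M\|_{H^2}\le4,\qquad(1-|z|^2)|\varphi_M'(z)|\le4 .
\end{equation}

A positive measure $\mu$ on $\D$ is a \emph{Carleson measure} if $\|\mu\|=\sup\{\mu(D(\zeta,r))/r:\zeta\in\T,\ r>0\}$ is finite. Carleson's embedding theorem states that $\int|h|\,d\mu\le C\|\mu\|\,\|h\|_{H^1}$ for $h\in H^1(\D)$ \cite[Theorem~9.3]{Du}. Also, $\|\mu\|$ is finite if and only if $\int|(T^{-1})'|\,d\mu$ is bounded over $T\in\Aut(\D)$ \cite[Chapter~VI, Lemma~3.3]{Ga}. Changing variables by $T$, we see that (iii) and (v) are equivalent to the finiteness of
\[
\Lambda=\sup_F\,\length\bigl(F^{-1}(\R)\bigr)
\qquad\text{and}\qquad
K=\sup_F\int_\D(1-|z|^2)^3|S_F|^2\,dA,
\]
respectively, where $F$ ranges over all coverings.

\subsection{The geometry of the covering}

The Schwarz--Pick lemma, applied to a branch of $F^{-1}$ on $D(F(z),\delta(F(z)))$, gives
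\begin{equation}\label{eq:pick}
\delta(F(z))\le(1-|z|^2)|F'(z)|\qquad(z\in\D).
\end{equation}

The following picture is classical; compare \cite{RR,HZ,MT}. Call the components of $\R\setminus E$ \emph{gaps}, those of $F^{-1}(\R)$ \emph{walls}, and those of $\D\setminus F^{-1}(\R)$ \emph{tiles}. Complex conjugation is a hyperbolic isometry of $\Omega$ whose fixed set is the union of the gaps. Hence the gaps are complete geodesics, and so are the walls. The walls are locally finite in $\D$, since $F^{-1}(\R)$ is a closed one-dimensional submanifold of $\D$.

A geodesic segment with endpoints off the walls meets only those walls that separate its endpoints. So each tile is hyperbolically convex, and two different tiles are separated by a wall. As half-planes are simply connected, $F$ maps each tile conformally onto the upper or the lower half-plane. In particular, \emph{if $q$ maps $\D$ conformally onto a tile, then $F\circ q$ is a M\"obius map.}

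\subsection{Potential theory and homogeneity}

Jensen's formula, for $v$ continuous and subharmonic or superharmonic near $\overline{D(w,r)}$, reads
\begin{equation}\label{eq:jensen}
\int_\T v(w+r\zeta)\,dm(\zeta)-v(w)=\frac1{2\pi}\int_{D(w,r)}\log\frac r{|z-w|}\,\Delta v,
\end{equation}
where $\Delta v$ is understood as a measure. We express homogeneity through the quantities
\[
k(w)=\int_E\frac{dt}{|t-w|^2}\quad(w\in\Omega),\qquad \beta=\inf_{w\in\Omega}\delta(w)k(w).
\]

\begin{lemma}\label{lem:beta}
If $E$ is Carleson-homogeneous with constant $c$, then $\beta\ge c/4$. If $\beta>0$, then $E$ is Carleson-homogeneous with constant $\beta^2/8$.
\end{lemma}

\begin{proof}
Let $x\in E$ be nearest to $w$. The set $E\cap(x-\delta(w),x+\delta(w))$ has measure at least $c\,\delta(w)$, and $|t-w|\le2\delta(w)$ on it. This gives the first claim. For the second, let $x\in E\cap\R$ and $r,s>0$. Since $\delta(x+is)=s$,
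\[
\beta\le\int_E\frac{s\,dt}{(t-x)^2+s^2}\le\frac{|E\cap(x-r,x+r)|}{s}+\frac{2s}{r}.
\]
Now take $s=\beta r/4$.
\end{proof}

\section{Length estimates and the Hayman--Wu property}\label{sec:length}

\subsection{The real line}

The function $u$ below is the imaginary part of the Cauchy integral over $E$, a familiar source of bounded functions on Denjoy domains; see, for instance, \cite{GJ}.

\begin{proposition}\label{prop:length}
If $\beta>0$, then $\Lambda\le2\pi^2/\beta$.
\end{proposition}

\begin{proof}
The function
\[
u(w)=k(w)\Im w=\int_E\Im\frac1{t-w}\,dt
\]
is harmonic in $\Omega$, and $|u|\le\pi$. It vanishes exactly on the gaps, where $|\nabla u|=k$. For any covering $F$, the function $|u\circ F|$ is therefore subharmonic. Its Laplacian is the jump of its normal derivative across the walls, that is, the measure $2(k\circ F)|F'|\,ds$ on $F^{-1}(\R)$. Formula \eqref{eq:jensen}, with $w=0$ and $r\to1$, gives
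\[
\int_{F^{-1}(\R)}2\log\frac1{|z|}\;k(F(z))\,|F'(z)|\,ds\le2\pi^2 .
\]
By $2\log(1/|z|)\ge1-|z|^2$ and \eqref{eq:pick}, the integrand is at least $k(F(z))\delta(F(z))\ge\beta$.
\end{proof}

\subsection{Arbitrary lines}

The next argument is Fern\'andez's \cite[Section~4]{Fe}. We give a condensed form of the version in \cite[Section~4]{MT}.

\begin{proposition}\label{prop:lines}
For every covering $F$ and every line $L$, we have $\length(F^{-1}(L))\le C(1+\Lambda)$.
\end{proposition}

\begin{proof}
Let $U$ be a tile. The walls adjacent to $U$ cut off disjoint closed hyperbolic half-planes whose union is $\D\setminus U$. Thus $\partial U$ arises from $\T$ by replacing some disjoint open arcs by the geodesics with the same endpoints. Each geodesic is at most $\pi/2$ times as long as the arc it replaces, so $\partial U$ is a rectifiable Jordan curve. By the theorem of F.~and M.~Riesz \cite[Theorems~3.11 and~3.12]{Du}, a conformal map $q$ of $\D$ onto $U$ satisfies $2\pi\|q'\|_{H^1}=\length(\partial U)$.

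Since $F\circ q$ is M\"obius, $X=(F\circ q)^{-1}(L)\subset\D$ lies on a circle or a line. So $X$ meets each disk of radius $r$ in length at most $2\pi r$, and the embedding theorem gives
\[
\length\bigl(F^{-1}(L)\cap U\bigr)=\int_X|q'|\,ds\le C\length(\partial U).
\]
Each wall borders two tiles. The boundaries of two different tiles share at most two points of $\T$, because a wall separates the tiles. Hence $\sum_U\length(\partial U)\le2\Lambda+2\pi$. The part of $F^{-1}(L)$ lying on the walls contributes at most $\Lambda$.
\end{proof}

\section{The argument of the derivative and BMOA}\label{sec:bmoa}

\begin{lemma}\label{lem:tile}
If $a$ and $a'$ lie in the same tile, then $|\Im\varphi_F(a')-\Im\varphi_F(a)|\le4\pi$.
\end{lemma}

\begin{proof}
Let $U$ be the tile, take $T\in\Aut(\D)$ with $T(0)=a$, and let $g$ map $\D$ conformally onto $T^{-1}(U)$ with $g(0)=0$. This domain is hyperbolically convex and hence starlike about $0$. Therefore $zg'/g$ has positive real part \cite[Chapter~2]{Po}, and it equals $\int_\T\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)$ for a probability measure $\sigma$. Integrating, we get
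\[
\varphi_g(z)=\log\frac{zg'(z)}{g(z)}-2\int_\T\log(1-\overline\zeta z)\,d\sigma(\zeta),
\]
so $|\Im\varphi_g|\le3\pi/2$. The map $M=F\circ T\circ g$ is M\"obius, and by \eqref{eq:chain},
\[
\varphi_F\circ T\circ g-\varphi_F(a)=\varphi_M-\varphi_T\circ g-\varphi_g .
\]
By \eqref{eq:mobius}, the imaginary part of the right side has modulus at most $\pi+\pi+3\pi/2$.
\end{proof}

\begin{proposition}\label{prop:bmoa}
Every covering $F$ satisfies $\|\log F'\|_*\le C(1+\Lambda)$.
\end{proposition}

\begin{proof}
For $\zeta\in\T$, let $N(\zeta)$ be the number of walls that meet the radius $\{r\zeta:0<r<1\}$. If some wall is a diameter, we discard its two endpoints. Any other wall $\ell$ is met, once, by just those radii that end in the shorter arc of $\T$ between its endpoints. This arc has length at most $\frac\pi2\length(\ell)$, so $\int N\,dm\le\Lambda/4$. The walls cut the radius into $N(\zeta)+1$ segments, each lying in a tile. Lemma~\ref{lem:tile} therefore gives
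\[
\int_\T\sup_{0<r<1}|\Im\varphi_F(r\zeta)|\,dm(\zeta)\le4\pi\int_\T(1+N)\,dm\le4\pi+\pi\Lambda .
\]
The same bound holds for each covering $F\circ T$. By \eqref{eq:chain} and \eqref{eq:mobius}, the supremum in \eqref{eq:JN} for $\varphi=\varphi_F$ is then at most $5\pi+\pi\Lambda$.
\end{proof}

\section{The Schwarzian derivative and homogeneity}\label{sec:schwarzian}

\subsection{From BMOA to the Carleson condition}

This step is a standard computation; compare \cite{AZ} and \cite[Section~5]{MT}.

\begin{proposition}\label{prop:K}
If $\log F'\in\BMOA(\D)$ for a covering $F$, then $K\le C(1+\|\log F'\|_*)^4$.
\end{proposition}

\begin{proof}
Let $B=\|\log F'\|_*+4$, let $T\in\Aut(\D)$, and write $\varphi=\varphi_{F\circ T}=\sum_{n\ge1}a_nz^n$. By \eqref{eq:chain} and \eqref{eq:mobius}, both $\|\varphi\|_{H^2}$ and $(1-|z|^2)|\varphi'(z)|$ are at most $B$. Since $S_{F\circ T}=\varphi''-\frac12(\varphi')^2$, Parseval's identity yields
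\begin{align*}
\int_\D(1-|z|^2)^3|S_{F\circ T}|^2\,dA
&\le2\int_\D(1-|z|^2)^3|\varphi''|^2\,dA+\frac{B^2}2\int_\D(1-|z|^2)|\varphi'|^2\,dA\\
&=\pi\sum_{n\ge1}\Bigl(\frac{12n(n-1)}{(n+1)(n+2)}+\frac{B^2n}{2(n+1)}\Bigr)|a_n|^2\le CB^4.\qedhere
\end{align*}
\end{proof}

\subsection{A lower bound on the real line}

The map $q$ in the following proof has a hyperbolically convex image. Such maps were studied by Ma and Minda \cite{MM}, and the sharp bound for their Schwarzian derivative is known \cite{BCPW}. Any bound smaller than $6$ serves our purpose, and the area theorem provides one.

\begin{proof}[Proof of Theorem~\ref{thm:schwarzian}]
By \eqref{eq:chain} we may assume that $z=0$. Let $J$ be the gap containing $x$, and let $f$ map $\D$ conformally onto the slit plane $\Omega_J=(\C\setminus\R)\cup J$, with $f(0)=x$. Then $f=F\circ q$, where $q(0)=0$ and $q$ maps $\D$ conformally onto a component $V$ of $F^{-1}(\Omega_J)$.

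For $g$ univalent in $\D$, write
\[
\widetilde g(z)=\frac{g'(0)}{g(z)-g(0)}=\frac1z+b_0+b_1z+\cdots,\qquad\text{so that}\quad S_g(0)=-6b_1 .
\]
By the area theorem \cite[Chapter~1]{Po}, the set omitted by $\widetilde g$ has area $\pi(1-\sum_{n\ge1}n|b_n|^2)$. The set omitted by $\widetilde f$ is a segment, so $\widetilde f$ is a Joukowski map $1/z+b_0+b_1z$ with $|b_1|=1$. Thus $|S_f(0)|=6$.

Let $\rho=\dist(0,\partial V)$. We claim that $1/\overline q$ omits a disk of radius $1/(3\rho)$. If $\rho\ge1/3$, this holds because $1/\overline q$ omits $\D$. Otherwise take $z_0\in\partial V$ with $|z_0|=\rho$. Then $F(z_0)$ lies in a gap other than $J$, so $z_0$ lies on a wall that misses $V$. As $D(0,\rho)\subset V$, the point of this wall nearest to $0$ is $z_0$, and the wall is an arc of the circle with diameter $[z_0,1/\overline{z_0}]$. The disk inside this circle misses $V$ and is invariant under $z\mapsto1/\overline z$. Its radius is $(1/\rho-\rho)/2\ge1/(3\rho)$, and the claim follows.

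Since $|q'(0)|\ge\rho$ by the Schwarz lemma, $\widetilde q$ omits a disk of radius $1/3$. Hence $|S_q(0)|\le6\sqrt{8/9}=4\sqrt2$, and \eqref{eq:chain} gives
\[
\frac{|S_F(0)|}{|F'(0)|^2}\,|f'(0)|^2=|S_F(0)|\,|q'(0)|^2=|S_f(0)-S_q(0)|\ge6-4\sqrt2>\frac13 .
\]
Finally, $|f'(0)|\le4\delta(x)$ by Koebe's one-quarter theorem.
\end{proof}

\subsection{The minimum principle}

The logarithm of the harmonic measure of $E$ in a half-plane is superharmonic. Its sum with $4p$ can therefore only be smallest near the gaps, and there \eqref{eq:drop} produces a smaller value. To make sure that a minimum exists, we first thicken $E$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix $\varepsilon>0$, let $E_\varepsilon=\{t\in\R:\delta(t)\le\varepsilon\}$, and define on $\Omega$
\[
H(w)=\max\Bigl\{|\Im w|,\frac{\delta(w)}4\Bigr\}\int_{E_\varepsilon}\frac{dt}{|t-w|^2},
\qquad \Psi=\log H+4p .
\]
These functions may take the value $+\infty$, but they are finite and continuous where $\delta>\varepsilon$. We claim that
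\begin{equation}\label{eq:claim}
\Psi\ge\log\tfrac2{25}\qquad\text{in }\Omega .
\end{equation}

If $\delta(w)\le4\varepsilon$, then $E_\varepsilon$ contains the interval of length $\delta(w)/2$ centered at a point of $E$ nearest to $w$. On this interval $|t-w|\le5\delta(w)/4$, so $H(w)\ge2/25$. If $|w|\ge2$, then \eqref{eq:E} gives
\[
H(w)\ge\pi-\int_{-1}^1\frac{|\Im w|}{|t-w|^2}\,dt\ge\pi-2 .
\]
As $p\ge0$, the inequality \eqref{eq:claim} holds outside the compact set $\{|w|\le2,\ \delta(w)\ge4\varepsilon\}$.

Suppose that \eqref{eq:claim} fails. Then $\Psi$ attains its infimum over $\Omega$, and the minimum points form a closed subset of this compact set. Choose a minimum point $w$ with $|\Im w|$ as small as possible, and put $r=\delta(w)\ge4\varepsilon$.

If $|\Im w|>r/4$, then $H$ is positive and harmonic near $w$. So $\Psi$ is superharmonic near $w$, and by the minimum principle it is constant there. This contradicts the choice of $w$.

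If $|\Im w|\le r/4$, take $w'$ as in \eqref{eq:drop}. For $t\in E_\varepsilon$ we have $|t-w|\ge3r/4$, and hence $|t-w'|\ge|t-w|-r/2\ge|t-w|/3$. The first factor of $H$ equals $r/4$ at $w$ and is at most $3r/4$ at $w'$. Thus $H(w')\le27H(w)$, and
\[
\Psi(w')\le\Psi(w)+\log27-4<\Psi(w).
\]
This is again a contradiction, and \eqref{eq:claim} is proved.

Since $|\Im w|\le\delta(w)$ and $p\le b$, it follows that
\[
\delta(w)\int_{E_\varepsilon}\frac{dt}{|t-w|^2}\ge\frac2{25}e^{-4b}\qquad(w\in\Omega).
\]
The sets $E_\varepsilon$ decrease to $E\cap\R$ as $\varepsilon\to0$. Dominated convergence gives $\beta\ge\frac2{25}e^{-4b}$, and Lemma~\ref{lem:beta} completes the proof.
\end{proof}

\subsection{From the Carleson condition to homogeneity}

\begin{proposition}\label{prop:homogeneous}
If $K<\infty$, then $E$ is Carleson-homogeneous with constant $e^{-CK}/1250$.
\end{proposition}

\begin{proof}
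Fix a covering $F$ and consider the Green potential
\[
P(a)=\int_\D\log\Bigl|\frac{1-\overline az}{z-a}\Bigr|\,(1-|z|^2)^2|S_F|^2\,dA
=\int_\D\log\frac1{|z|}\,(1-|z|^2)^2|S_{F\circ T}|^2\,dA,
\]
where $T$ is any automorphism of $\D$ with $T(0)=a$. In the last integral, the region $|z|\ge1/2$ contributes at most $K$, because $\log(1/|z|)\le1-|z|^2$ there. The region $|z|<1/2$ contributes at most $CK$, because the circular means of $|S_{F\circ T}|^2$ increase with the radius. Thus $0\le P\le CK$. Being a finite potential with a smooth density, $P$ is smooth, and $-\Delta P=2\pi(1-|z|^2)^2|S_F|^2$.

The second expression for $P$ shows that $P$ is invariant under the deck transformations of $F$, and by \eqref{eq:chain} so is $S_F/(F')^2$. Hence $P=p\circ F$ and $S_F/(F')^2=Q\circ F$, with $p$ smooth and $Q$ analytic in $\Omega$. From $\Delta P=|F'|^2(\Delta p)\circ F$ and \eqref{eq:pick} we get
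\[
-\Delta p\ge2\pi\,\delta^2|Q|^2\qquad\text{in }\Omega .
\]
In particular, $p$ is superharmonic.

Let $w\in\Omega$ and $r=\delta(w)$, and suppose that $|\Im w|\le r/4$. Then $x=\Re w$ lies in a gap and $\delta(x)\le r$, so $|Q(x)|\ge1/(48r^2)$ by Theorem~\ref{thm:schwarzian}. The disk $D(x,r/8)$ is contained in $D(w,3r/8)$, where $\delta\ge r/2$. By \eqref{eq:jensen} and the subharmonicity of $|Q|^2$,
\[
p(w)-\int_\T p\Bigl(w+\frac r2\zeta\Bigr)\,dm(\zeta)
\ge\frac{r^2}4\log\frac43\int_{D(x,r/8)}|Q|^2\,dA
\ge\frac{\pi r^4}{256}\,|Q(x)|^2\log\frac43\ge c_0,
\]
where $c_0>0$ is an absolute constant. Some point $w'$ with $|w'-w|=r/2$ therefore satisfies $p(w')\le p(w)-c_0$, and Theorem~\ref{thm:criterion} applies to $p/c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:constant}]
By Section~\ref{sec:prelim}, conditions (i), (iii) and (v) mean that $\beta>0$, $\Lambda<\infty$ and $K<\infty$, respectively. Propositions~\ref{prop:length}, \ref{prop:bmoa}, \ref{prop:K} and~\ref{prop:homogeneous} give in turn (i)$\Rightarrow$(iii), (iii)$\Rightarrow$(ii), (ii)$\Rightarrow$(v) and (v)$\Rightarrow$(i). Proposition~\ref{prop:lines} gives (iii)$\Rightarrow$(iv), and (iv) with $L=\R$ gives $\Lambda<\infty$. The corollary follows from the bounds in Propositions~\ref{prop:K} and~\ref{prop:homogeneous}.
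\end{proof}

\end{document}
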